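# The Leech lattice and maximal families of local systems with monodromy groups $2.\mathsf{Co}_1$ and $6.\mathsf{Suz}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katz, Rojas-León and Tiep found one hypergeometric sheaf with monodromy group $2.\mathsf{Co}_1$ and two with monodromy group $6.\mathsf{Suz}$. We show that, after Kummer pullback, each comes from an explicit family of elliptic curves whose Mordell–Weil lattices are all homothetic to the Leech lattice. We enlarge the first local system to four parameters and the second to two, without changing their monodromy groups. We then prove that these two families are maximal, by finding all curves of rank $24$ among the lower order deformations of their equations.

**Contents.** Introduction. 1. Three classes of elliptic surfaces. 2. Descent in characteristic 2. 3. The Leech lattice in characteristic 2. 4. A criterion for supersingularity in characteristic 3. 5. Niemeier lattices in characteristic 3. 6. Comparison with hypergeometric sheaves. 7. The Klein quartic. 8. Determination of the monodromy groups.

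## Introduction

The main theorems of [KRT1] assert that the hypergeometric sheaf $\mathcal H(\psi,3\times13)$ in characteristic $2$ has monodromy group $2.\mathsf{Co}_1$, and that $\mathcal H(\psi,4\times5)$ and $\mathcal H(\psi,28^\times)$ in characteristic $3$ have monodromy group $6.\mathsf{Suz}$. These are the automorphism groups of the Leech lattice $\Lambda$ over $\mathbb Z$ and over $\mathbb Z[\zeta_3]$. As the authors point out, their proofs do not involve that lattice.

We find the lattice in the following families of elliptic curves, where $i\in\mathbb F_9$ and $i^2=-1$:

$$\begin{aligned}
E_1&:\ z^2+z=x^3+y^{13}+t_1xy^3+t_1^6y^5+t_2xy^2+t_3y^3+t_4y, && (t_1,\dots,t_4)\in\mathbb A^4/\mathbb F_2,\\
E_2&:\ w^2=z^3-z+t_1^3(u^3-u)^5+iu^2+t_2u, && (t_1,t_2)\in(\mathbb G_m\times\mathbb A^1)/\mathbb F_9,\\
E_3&:\ w^2=z^3-z+iv+t^3u, && t\in\mathbb A^1/\mathbb F_9.
\end{aligned}$$

Their base curves are the $y$-line, the $u$-line, and the Klein quartic $u^7=v(v-1)^2$. Our main result, Theorem 8.1, says that every member has Mordell–Weil lattice $\Lambda(p)$, the Leech lattice with its form multiplied by the characteristic $p$. The monodromy groups of the three families are $2.\mathsf{Co}_1$, $6.\mathsf{Suz}$ and $6.\mathsf{Suz}$, and the pullbacks to $\mathbb A^1$ studied in [KRT1] are one-parameter specializations.

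Section 1 collects geometric preliminaries. Sections 2 and 3 show that a lower order deformation of $z^2+z=x^3+y^{13}$ has rank at most $16$, unless it or its Frobenius twist belongs to $E_1$. Sections 4 and 5 determine all supersingular curves $s^3-s=P(u)$ with $\deg P=13$. They form three families, attached to $\Lambda$ and to the Niemeier lattices $E_8^3$ and $A_2^{12}$. Section 6 recovers the hypergeometric sheaves, Section 7 treats $E_3$, and Section 8 gives the monodromy groups and the maximality of $E_1$ and $E_2$. We make no maximality claim for $E_3$.

The closest earlier work is by Elkies [El1], [El2], who proved that the single curve $z^2+z=x^3+y^{13}$ has lattice $\Lambda(2)$. We use this theorem, his descent map, and his method of computing discriminants from Selmer groups. The supersingular family $y^{13}+t_3y^3+t_4y$ appears in [S-Z]; for its monodromy group $2.G_2(4)$, see [KRT2], [K-T]. Reading monodromy on Mordell–Weil lattices goes back to Shioda [S-S]. From [KRT1] we take the lower bounds for the three monodromy groups, and the finiteness of the third. For the first two, finiteness is proved here through the lattice.

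## 1. Three classes of elliptic surfaces

Let $k$ be algebraically closed of characteristic $p$. We consider elliptic curves $E/K$ of three types.

- **(I)** $p=2$, $K=k(y)$, and $z^2+z=x^3+g(y)x+P(y)$, with polynomials $g,P$ such that $\deg g\le8$ and $\deg P=13$.
- **(II)** $p=3$, $K=k(u)$, and $w^2=z^3-z+P(u)$, with $P$ a polynomial of degree $13$.
- **(III)** $p=3$, $K$ is the function field of $u^7=v(v-1)^2$, and $w^2=z^3-z+P$, with $P=iv+t^3u$.

The substitution $z\mapsto z-t_1u^5$ puts $E_2$ in type (II). We write $X$ for the minimal elliptic surface and $L=E(K)$ for the Mordell–Weil lattice. Each base curve has a single point $\infty$ at infinity, and $\deg$ denotes the order of pole there. When $p=3$, let $\omega$ be the automorphism $z\mapsto z+1$.

We write $F\sim F'$ if $F-F'$ has the form $\phi^p-\phi$. For a Laurent series $F=\sum F_ny^n$ at $\infty$ and $n$ prime to $p$, let $\langle n\rangle$ denote the equation
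$$\sum_{j\ge0}F_{np^j}^{1/p^j}=0 .$$
If $F\sim0$, then $\langle n\rangle$ holds for all $n>0$. A Laurent polynomial is $\sim 0$ in $k[y,1/y]$ exactly when $\langle n\rangle$ holds for all $n$ of either sign.

**Lemma 1.1.** *The only singular fibre of $X$ is at $\infty$, and it has type $II^*$. In the three types, $\chi:=\chi(\mathcal O_X)=3,3,2$ and $p_g=2,2,4$, while $b_2=34$. The lattice $L$ is even, with height $h(Q)=2\chi+2(Q\cdot O)$ for $Q\ne O$. The lattice $NS(X)$ is the orthogonal sum of $L(-1)$ and a unimodular lattice of rank $10$.*

*The coordinates of a nonzero point of $E(K_\infty)$ have degrees $2n$ and $3n$, where $n-\chi\ge0$ is its intersection number with $O$ at $\infty$.*

*Proof.* The discriminant is a nonzero constant. Multiply the coordinates by $s^{2\chi}$ and $s^{3\chi}$, for a uniformizer $s$ at $\infty$. The new Weierstrass coefficients satisfy $a_1=a_2=0$, $\operatorname{ord}a_3\ge3$, $\operatorname{ord}a_4\ge4$ and $\operatorname{ord}a_6=5$. Tate's algorithm gives type $II^*$, whose component group is trivial. The rest is standard [S-S, Chapters 5, 6]. ∎

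A *family* is such an equation with coefficients on an integral variety $S$, the leading coefficient of $P$ being invertible. The blow-ups of Tate's algorithm can be made over $S$, so the surfaces $X$ form a smooth projective family. Specialization therefore embeds the geometric generic lattice $L_\eta$ isometrically in each $L_t$.

Suppose that $S$ is smooth and geometrically connected over a finite field. The orthogonal complement of the rank $10$ lattice in $H^2(X,\overline{\mathbb Q}_\ell(1))$ is a local system on $S$, of rank $24$ and pure of weight zero. If $p=2$, call it $\mathcal F$. If $p=3$, it is the sum of two eigenspaces of $\omega$, and $\mathcal F$ is the one matching a chosen nontrivial additive character $\psi$ of $\mathbb F_3$. Counting points gives the trace function of $\mathcal F$ over $\mathbb F_q$:
$$\frac1q\sum_{x,y}\psi(x^3+gx+P)\quad(p=2),\qquad \frac1q\sum\psi(P-w^2)\quad(p=3).\tag{1.1}$$
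Here $\psi$ is extended by the trace, and the second sum is over $w$ and the affine base curve.

If $L_\eta$ has rank $24$, then $\mathcal F$ is $L_\eta\otimes\overline{\mathbb Q}_\ell$ or its eigenspace. In that case $G_{arith}\subset\operatorname{Aut}(L_\eta)$, and $G_{arith}$ commutes with $\omega$ when $p=3$.

**Lemma 1.2.** *If $L$ properly contains $\Lambda(n)$ with finite index, then $L\smallsetminus\Lambda(n)$ contains a vector of norm at most $2n$.*

*Proof.* The covering radius of $\Lambda$ is $\sqrt2$ [C-S, Chapter 23]. ∎

**Lemma 1.3.** *Let $p=3$. Let $d$ be the dimension of the supersingular part of the $12$-dimensional Prym variety of the cover $s^3-s=P$. Then $\operatorname{rank}L=2d$.*

*Proof.* On this cover, $E$ becomes the supersingular curve $E_0:w^2=z^3-z$. The homomorphisms from the Prym variety to $E_0$ have rank $4d$, and $L\otimes\mathbb Q$ is spanned by the $\mathbb Z/3$-equivariant ones. The automorphism $(z,w)\mapsto(-z,iw)$ of $E_0$ inverts $\omega$, so it exchanges this subspace with a complement. ∎

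Supersingularity is a closed condition. Hence, for $p=3$, if all closed fibres of a family have rank $24$, so does $L_\eta$.

**Lemma 1.4.** *If $G_{geom}$ of $\mathcal F$ is finite and irreducible, then every fibre over $\overline{\mathbb F}_p$ has rank $24$.*

*Proof.* A power of each Frobenius centralizes $G_{geom}$, so it is scalar. The determinant of Frobenius lies in $\mathbb Q(\zeta_p)$ and has absolute value one, so it is a unit at $p$. The eigenvalues are therefore algebraic integers, hence roots of unity. The Tate conjecture holds for isotrivial elliptic surfaces [Ul], so $NS(X)$ has rank $34$. ∎

## 2. Descent in characteristic 2

Let $E$ be of type (I), with $g=\sum g_ny^n$ and $P=\sum c_ny^n$. The curve depends only on the class of $P$ under $\sim$. The substitution $x\mapsto x+r^2$, $z\mapsto z+rx$ replaces $(g,P)$ by
$$(g+r^4+r,\ P+r^6+gr^2).\tag{2.1}$$
After rescaling $y$, we may thus assume that $c_{13}=1$, that $g_4=g_8=0$, and that $P$ has only odd exponents. We call $E$ *special* if
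$$\deg g\le3,\qquad c_{11}=c_7=0,\qquad g_1^2=g_3^2c_9,\qquad c_5=c_9^2+g_3^6 .$$

On a special curve, the translation $y\mapsto y+c$ adds $g_3c^2,c^4,c^8$ to $g_1,c_9,c_5$, so the curve stays special. We can use it to make $c_9=0$, and then use a constant $r$ to make $g_0=0$. Thus the special curves are the fibres of $E_1$, up to change of coordinates.

Write $g=\alpha^2+y\beta^2$. Applying (2.1) with $r=\alpha$ to the Frobenius twist $E^{(2)}$ gives a model $E^\dagger$ with
$$g^\dagger=y^2\beta^4+\alpha,\qquad P^\dagger\sim P+y\beta^2\alpha .$$
For a point $Q=(x,z)$, write $x=A^2+yB^2$ with $A,B\in K$, and put $B=0$ for $Q=O$. Let $\mathcal B(E)$ be the set of values of $B$.

**Lemma 2.1.** *The map $Q\mapsto B$ is a homomorphism into $k[y]$, and*
$$2^{\operatorname{rank}L}=\#\mathcal B(E)\cdot\#\mathcal B(E^\dagger).$$
*The coefficient of $y^{-1}$ in the expansion of $AB^2$ at $\infty$ is the parity of the intersection number of $Q$ and $O$ over $\mathbb A^1$.*

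*Proof.* The $x$-coordinates of three collinear points sum to a square, so $B$ is additive. On $E^{(2)}$, if $x$ is a square then so is $z$. Hence the kernel of $B$ there is the image of $E(K)$ under Frobenius.

The same holds one step further, and (2.1) with $r=g$ identifies $E^{(4)}$ with $E$ without changing $B$. The composite $E\to E^{(2)}\to E$ is $x\mapsto x^4+g^2$, which is duplication up to sign. This gives the rank formula.

At a finite pole of $x$, put $T=x/z$. The equation of $E$ gives
$$x=T^{-2}+T+gT^2+T^4\cdot(\text{regular}).$$
So $B^2=dx/dy$, $A-1/T$ and $AB^2dy-dT/T$ are regular. The residue theorem finishes the proof. ∎

**Proposition 2.2.** *If $E$ is not special, then $\#\mathcal B(E)\le2^8$. If $E$ is special, it has no point of height $6$, and its points of height $8$ have $B\ne0$.*

*Proof.* Replacing squares by their square roots, we find
$$x^3+gx+P\sim\Theta:=yB^2(x+\alpha)^2+A(x+\alpha)+y\beta^2A^2+y\beta B+P .\tag{2.2}$$
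Consider a point with $B\neq0$, and let $n=\deg A\ge3$. The first term has odd degree $1+2\deg B+4n$. This exceeds the degrees of all other terms unless $n=3$ and $B$ is constant. Since $\Theta\sim0$, we are in this last case. Write
$$A=ay^3+a_2y^2+a_1y+a_0+a_{-1}y^{-1}+\cdots .$$
The equations for $\Theta$ begin as follows:
$$\begin{aligned}
\langle13\rangle\quad&B^2a^4+g_7a^2=1,\\
\langle11\rangle\quad&g_7a_2^2+g_5a^2=c_{11},\\
\langle9\rangle\quad&B^2a_2^4+a^3+g_7a_1^2+g_5a_2^2+g_3a^2=c_9,\\
\langle7\rangle\quad&g_6B^2+aa_2^2+a^2a_1+g_7a_0^2+g_5a_1^2+g_3a_2^2+g_1a^2=c_7,\\
\langle5\rangle\quad&B^2a_1^4+aa_1^2+a_1a_2^2+a^2a_{-1}+g_6^{1/2}a_2+g_7a_{-1}^2+g_5a_0^2+g_3a_1^2+g_1a_2^2=c_5 .
\end{aligned}$$
In particular $a$ determines $B$. By Lemma 2.1, $\epsilon:=B^2a_{-1}$ is the parity of $Q\cdot O$.

*Case 1: $g_7\ne0$.* The first four equations express $B^2,a_2,a_1,a_0^2$ as Laurent polynomials in $a^{1/2}$. The exponents of $a$ lie in $[-4,-2]$, $[0,1]$, $[-2,\frac32]$ and $[-4,\frac72]$ respectively.

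If $\epsilon=1$, then $\langle5\rangle$ equates $a^6/(1+g_7a^2)^2$ to a Laurent polynomial with exponents in $[-12,4]$. The pole at $g_7a^2=1$ shows that this is not an identity, so it has at most $40$ solutions.

Now $\epsilon=1$ means that $h(Q)/2$ is even. Choose a subspace of $L/2L$ which maps isomorphically onto $\mathcal B(E)$. By Warning's theorem, the quadratic form $h/2 \bmod 2$ vanishes on at least a quarter of it. Hence $\#\mathcal B(E)\le4\cdot41<2^8$.

*Case 2: $g_7=0$ and $(g_5,c_{11})\neq(0,0)$.* Then $\langle11\rangle$ allows at most one value of $a$.

*Case 3: $g_7=g_5=c_{11}=0$.* Now $B=a^{-2}$, and $\langle9\rangle,\langle7\rangle,\langle5\rangle$ determine $a_2,a_1,a_{-1}$. They express $\epsilon$ as a polynomial in $a^{-1/4}$ of degree at most $136$. If this polynomial is not constant, the condition $\epsilon\in\mathbb F_2$ leaves at most $272$ values of $a$. The $2$-group $\mathcal B(E)$ then has order at most $2^8$.

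Suppose it is constant. Its coefficient of $a^{-34}$ is $g_6^4$, so $g_6=0$. Its coefficient of $a^{-18}$ is then $c_7^4$, so $c_7=0$. Put
$$d=a+g_3,\qquad D=g_1^2+g_3^2c_9,\qquad D'=c_5+c_9^2+g_3^6.$$
When $g_6=c_7=0$, equations $\langle9\rangle$ and $\langle7\rangle$ give
$$(a_2/a)^4=a^2d+c_9,\qquad a_1=g_1+d(a_2/a)^2,\qquad a_1^2=D+a^2(d^3+c_9),$$
and $\langle5\rangle$ becomes
$$a^{-4}a_{-1}=1+Da^{-5}+(g_3D+D')a^{-6}+D^2a^{-10}.\tag{2.3}$$
The right side is constant exactly when $E$ is special. This proves the first assertion.

Finally, let $E$ be special and $0<h(Q)\le8$. Then $\deg A\le4$, so $B=0$ would make $\Theta$ of degree $13$. Thus $B\ne0$, and (2.3) shows that $Q\cdot O$ is odd. ∎

## 3. The Leech lattice in characteristic 2

**Theorem 3.1.** *Every special curve has $L\cong\Lambda(2)$.*

*Proof.* Consider the family $E_1$. By [El2], its fibre at the origin has $L_0\cong\Lambda(2)$, which is generated by its points of height $8$. We show that these points deform.

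By Proposition 2.2 and its proof, a point of height $8$ on a special curve meets $O$ once, at a finite place $y=c$. In the coordinate $s=y+c$ the curve is again special, and the point has
$$x=(as^3+a_2s^2+a_1s+a_0+a^4s^{-1})^2+a^{-4}s,\qquad a\neq0.\tag{3.1}$$

Conversely, substitute (3.1) in (2.2), written in the coordinate $s$. The exponents of $\Theta$ lie between $-3$ and $13$, and $\langle13\rangle$, $\langle11\rangle$, $\langle-3\rangle$ hold identically. By (2.3), $\langle5\rangle$ follows from $\langle9\rangle$ and $\langle7\rangle$. Only five equations remain:
$$\langle9\rangle,\ \langle7\rangle,\ \langle3\rangle,\ \langle1\rangle,\ \langle-1\rangle .$$
Raised to suitable powers of $2$, they define a closed subscheme $Z$ in the nine variables $t_1,\dots,t_4,c,a^{\pm1},a_2,a_1,a_0$. Each component of $Z$ has dimension at least $4$. The map $Z\to\mathbb A^4$ has finite fibres, because a lattice has finitely many vectors of norm $8$.

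The completed local ring of $Z$ at a point over the origin is therefore finite over $k[[t_1,\dots,t_4]]$ and has dimension $4$. It has an integral quotient which embeds in a fixed integral closure of $k[[t_1,\dots,t_4]]$ in an algebraically closed field. So every point of height $8$ in $L_0$ is, up to sign, a specialization. Hence $L_\eta\cong L_0$.

Every $L_t$ now contains $\Lambda(2)$, and has no nonzero vector of norm at most $4$. Lemma 1.2 gives $L_t\cong\Lambda(2)$. ∎

**Theorem 3.2.** *Let $E$ be of type* (I). *If $E$ or $E^\dagger$ is special, then $\operatorname{rank}L=24$. Otherwise $\operatorname{rank}L\le16$. Moreover, $L\cong\Lambda(2)$ if and only if $E$ is special.*

*Proof.* Suppose first that $d=\deg(y\beta^2)$ is $5$ or $7$. Scale $E^\dagger$ at $\infty$ as in Lemma 1.1, with $(d+1)/2$ in place of $\chi$. The resulting equation has $\operatorname{ord}a_4=2$ and $\operatorname{ord}a_6\ge5$, and it is minimal of type $I_\nu^*$. So $O$ and the points with $\deg x\ge d+1$ form a subgroup of index at most $4$.

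If such a point has $B\ne0$, then (2.2) for $E^\dagger$ forces $\deg A=3$ and $B$ constant, as before. Then $d=5$, and $\langle11\rangle$ reads $g_5^2B^2=c_{11}$. Thus $\#\mathcal B(E^\dagger)\le8$, and $\operatorname{rank}L\le11$.

In the remaining case $E^\dagger$ is again of type (I). The assertions on the rank follow from Lemma 2.1, Proposition 2.2 and Theorem 3.1. If $E^\dagger$ is special and $E$ is not, then $L$ contains $\Lambda(4)$ with index $\#\mathcal B(E)\le2^8$. Its determinant is then at least $2^{32}$, so it is not $\Lambda(2)$. ∎

## 4. A criterion for supersingularity in characteristic 3

Let $E$ be of type (II). After an affine change of $u$, we may assume
$$P=u^{13}+cu^{11}+c_8u^8+c_7u^7+c_5u^5+c_4u^4+c_2u^2+c_1u .$$
For $c\ne0$, put
$$e=c_7+c^3,\qquad \nu=e+c^{-4/3},\qquad m=cc_4-c_2,\qquad\kappa=m^3+c_4/c,$$
and
$$\begin{aligned}
\Omega_1&=c_4\kappa-ec_1^3+c_7^4e^3+c_7e^2/c-c^{2/3}e-\nu(e/c)^{1/3},\\
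\Omega_2&=c_7\kappa^3+(ec_4^3-\kappa)/c^3-e^3c_4,\\
\Omega_3&=-(c^{-9}+c_7\nu^9)=-e(c_7e^8+c^{-12}).
\end{aligned}$$

**Theorem 4.1.** *The rank of $L$ is either $24$ or at most $12$. It is $24$, equivalently the curve $s^3-s=P$ is supersingular, if and only if*
$$c\ne0,\qquad c_8=0,\qquad c_5=cc_7+c^{-1/3},\tag{4.1}$$
*and $\Omega_1=\Omega_2=\Omega_3=0$.*

*Proof.* By specialization and the remark after Lemma 1.3, we may take $k=\overline{\mathbb F}_3$. Let $P$ be defined over $\mathbb F_q$, with $q=3^f$.

*Step 1: Dwork's operator.* Let $\gamma$ be a zero of $\sum_j\gamma^{3^j}/3^j$ of valuation $1/2$. Put $\mathcal O=W(k)[\gamma]$, with Frobenius $\sigma$ fixing $\gamma$, so that $\mathcal O/3=k[\gamma]/\gamma^2$. With the Artin–Hasse series $\mathrm{AH}$ and the Teichmüller lifts $\hat c_n$ of the coefficients of $P$, write
$$\prod_n\mathrm{AH}(\gamma\hat c_nu^n)=\sum_j\gamma^jG_j(u),\qquad\deg G_j\le13j .$$
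Modulo $3$ we have $G_0=1$, $G_1=P$ and $G_2=-P^2$. The polynomial $G_3$ is the sum of the unordered products of three terms of $P$, with sign $+$ if the terms are distinct and $-$ otherwise.

Give $n\ge1$ the level $\lambda(n)=\lceil2n/13\rceil-1$. Let $M$ be the module of series $\sum_{n\ge1}X_n\gamma^{\lambda(n)}u^n$ with $X_n\in\mathcal O$ tending to zero, and put $\Xi_r=\sum_{\lambda(n)=r}X_nu^n$. Dwork's operator, divided by $\gamma$, is the $\sigma^{-1}$-linear map $\Phi$ given by
$$\sigma\big((\Phi X)_n\big)=\sum_{j,r}\gamma^{\,j+r-\lambda(n)-1}\,(G_j\Xi_r)_{3n},\tag{4.2}$$
where the last subscript denotes the coefficient of $u^{3n}$.

A nonzero term has $3\lambda(n)\le r+2j$, so its exponent is at least $(\lambda(n)+r)/2-1$. Thus $\Phi$ is completely continuous. Its only nonintegral terms are $X_3/\gamma$ for $n=1$ and $X_6/\gamma$ for $n=2$. Hence
$$M':=\{X\in M:\Phi X\in M\}=\{X\in M:X_3\equiv X_6\equiv0\bmod\gamma\}.$$

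Let $\Delta(T)=\det(1-T(\gamma\Phi)^f)$. By the trace formula [Dw], [Se], the $L$-function of $\psi(P)$ on $\mathbb A^1$ is $\Delta(T)/\big((1-qT)\Delta(qT)\big)$. Its slopes below $1$ are therefore those of $\gamma\Phi$.

Let $\mu$ be the multiplicity of the slope $1/2$. By Lemma 1.3, $\operatorname{rank}L\le2\mu$, with equality if $\mu=12$. By the Dieudonné–Manin theorem, the fixed vectors of $\Phi$ in $M$ have $3^\mu$ distinct reductions modulo $\gamma$.

*Step 2: fixed vectors to first order.* Write $X_n\equiv x_n+\gamma y_n \bmod 3$, and let $\xi_r$ be the reduction of $\Xi_r$ modulo $\gamma$. A fixed vector has $x_3=x_6=0$. For $n\ge3$, (4.2) says that $x_n^3$ is the coefficient of $u^{3n}$ in
$$P\xi_0+\xi_1,\qquad -P^2\xi_0+P\xi_1,\qquad G_3\xi_0,\qquad0,$$
according as $\lambda(n)$ is $0$, $1$, $2$ or larger.

The equation for $n=6$ gives $x_5=0$. It follows that $x_n=0$ for $n\ge11$, that $x_{10}^3=-x_4$, and that $x_9^3=-x_1$. The equations for $n=5,4,3$ become
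$$x_2=-cx_4,\qquad x_4^3+cx_9^3=c_8x_4,\qquad c_8x_9^3=x_9+(c_5-cc_7)x_4 .$$
Those for $n=8,7$ determine $x_8$ and $x_7$. So everything is determined by $(x_4,x_9)$, which satisfies two additive equations of degree at most $3$.

If $c_8\ne0$, their linear parts are independent, so there are at most $9$ solutions. If $c_8=0$, a nonzero solution forces (4.1). Thus $\mu\le2$ unless (4.1) holds, which we now assume.

Put $x_4=\tau$ and $[j]=\tau^{3^j}$. The solutions are
$$x_1=[1]/c,\quad x_2=-c[0],\quad x_8=e^{1/3}[-1],\quad x_9=-c^{-1/3}[0],\quad x_{10}=-[-1],$$
$$x_7=(c_7/c)^{1/3}[0]+c_4^{1/3}[-1]+c_7^{1/9}[-2].$$
The equations for $n=1,2$ give
$$y_3=[2]/c^3-c_2[1]/c+cc_1[0],\qquad y_6=-\nu[1]+m[0].$$

*Step 3: fixed vectors to second order.* Put $I=-P^2\xi_0+P\xi_1$ and $J=G_3\xi_0-P^2\xi_1$. The coefficients of $\gamma$ in the equations for $n=6,5,12,4,9,3$ are
$$\begin{aligned}
y_5&=y_6^3-I_{18}, & y_2&=y_5^3-cy_4-I_{15},\\
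y_{12}^3&=J_{36}, & cy_1&=y_4^3-c_7y_5-y_{12}-I_{12},\\
y_9^3&=-y_1+cy_3-c^2y_5+J_{27},\quad & 0&=\Omega:=-y_3^3+c_7y_2+c_5y_4+c_4y_5+y_9+I_9 .
\end{aligned}$$
Here
$$\begin{aligned}
I_{18}&=c_4x_1+cc_5x_2+(c_1-c_7^2)x_4+cx_7,\\
I_{15}&=(c_1-c_7^2)x_1+cc_2x_2+c_4c_7x_4+c_7x_8+c_5x_{10},\\
I_{12}&=c_4c_7x_1-c_5^2x_2+(c_1c_7-c_4^2)x_4+c_5x_7+c_4x_8+c_2x_{10},\\
I_9&=(c_1c_7-c_4^2)x_1+c_2c_5x_2+c_1c_4x_4+c_2x_7+c_1x_8,\\
J_{36}&=-c^2x_1-x_{10},\\
J_{27}&=-cmx_1+(cc_1+c_5c_7-cc_7^2)x_2+(cc_5c_7-c_5^2-c^2c_1)x_4+c_7x_7+(c_5+cc_7)x_9+c_4x_{10}.
\end{aligned}$$

The remaining equations impose no condition. Those with $n\ge7$ determine the remaining $y_n$, in decreasing order of $n$. Those with $n=1,2$ determine $X_3$ and $X_6$ modulo $\gamma^3$.

By (4.1), $y_4$ cancels from $\Omega$, so we take $y_4=0$. With $\delta=c_7/c-c^2$, substitution gives
$$y_5=-\nu^3[2]+(m^3-c_4/c)[1]+(c^2c_5+c_7^2-c_1)[0]-cx_7,$$
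$$\begin{aligned}y_9^3={}&\nu x_7+(c^{-2}-\delta\nu^3)[2]+\delta m^3[1]+\Big(\frac{c_7^3-c_4^2}{c}+c^3c_7\delta-c^{2/3}e+c^{-2/3}\Big)[0]\\&+\frac{c_4c_7^{1/3}-c_2}{c}[-1]+\frac1c[-2],\end{aligned}$$
and finally
$$\Omega=\sum_{j=1}^3\Big(\Omega_j\tau^{3^j}-(\Omega_j\tau)^{3^{-j}}\Big).$$
If some $\Omega_j$ is nonzero, this has at most $3^6$ zeros, and $\mu\le6$.

*Step 4: sufficiency.* Suppose that all $\Omega_j$ vanish; then $\nu\ne0$. For every $\tau\in k$ we have constructed a vector $\sum_j\mathbf v_j[j]\in M'/3M'$ which is fixed by $\Phi$ modulo $3M$. The sum is finite, and the $\mathbf v_j$ do not depend on $\tau$. Lift them to $M'$. Comparing powers of $\tau$ gives $\Phi\mathbf v_j\equiv\mathbf v_{j-1}\bmod3M$.

The formulas of Step 2 show that $\mathbf v_2\equiv c^{-3}\gamma u^3\bmod\gamma M'$. The power $[4]$ occurs only in $X_6$, where it comes from $y_2^3$. So $\mathbf v_4\equiv-\nu^{27}\gamma^2u^6\bmod 3M'$. Therefore
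$$M'+\sum_j\mathcal O\,\gamma^{-2}\mathbf v_j$$
contains $M$, lies in $\gamma^{-2}M$, and is stable under $\Phi$. All twelve slopes of the $L$-function are thus at least $1/2$. Their sum is $6$, so $\mu=12$. ∎

**Corollary 4.2.** *Up to change of coordinates, the curves of type* (II) *and rank $24$ are the following, where $a\neq0$.*

- (a) $P\sim a(u^3-u)^5+iu^2+a'u$. *These are the fibres of $E_2$.*
- (b) $P\sim a(u^3-u)^5+a''(u^3-u)^2+a'u$.
- (c) *The solutions in Theorem 4.1 with $e\ne0$. These form an irreducible surface.*

*Proof.* If $e=0$, then $P\sim c^{-1}(u^3-cu)^5+c_4u^4+c_2u^2$ up to a linear term. The equations reduce to $c_4\kappa=0$ and $\kappa(c^6\kappa^2+1)=0$.

If $\kappa=0$, then $c_4u^4+c_2u^2\sim(c_4/c)(u^3-cu)^2$. If $\kappa\ne0$, then $c_4=0$ and $cc_2=\pm i$. Replacing $u$ by $c^{1/2}u$ gives (b) and (a) respectively. The sign of $i$ is changed by $(u,z,w)\mapsto(-u,-z,iw)$.

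If $e\ne0$, put $e=c^3\varepsilon$. Then $\Omega_3=0$ is the irreducible curve $c^{39}\varepsilon^8(1-\varepsilon)=1$. The equation $\Omega_2=0$ reads
$$\big(c_7^{1/3}\kappa+e^{1/3}c_4/c\big)^3=\kappa/c^3+e^3c_4 .$$
The two linear forms in $(\kappa,c_4)$ are independent, because the cube of their determinant is $ec^{-12}$. So the first form is a free parameter which determines $c_4$ and $c_2$. Finally, $\Omega_1=0$ determines $c_1$. ∎

## 5. Niemeier lattices in characteristic 3

Let $E$ be of type (II) or (III), and put $\pi=\omega-\omega^2$. On $E$ we have $\pi^2=-3$ and $\pi(z,w)=(z+w^2,-w^3)$. The kernel of $\pi$ is $\alpha_3$, and the descent map is $Q\mapsto w\in K/K^3$.

At a finite pole of $w$, the equation gives $w=(w/z)^3+(\text{regular})$. So for each class in the $\pi$-Selmer group $\mathrm{Sel}$, the differential $dw$ is regular away from $\infty$.

The next lemma is Artin's argument for K3 surfaces [Ar, §4].

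**Lemma 5.1.** *If $\operatorname{rank}L=24$, there is an $\omega$-equivariant exact sequence*
$$0\to L^\vee/L\to U(k)\to\operatorname{Br}(X)\to0,$$
*where $U$ is a connected unipotent perfect group of dimension at most $p_g$. All three terms are killed by $\pi^{p_g}$.*

*Proof.* The lattice $NS(X)$ is torsion free of rank $b_2$. By $\ell$-adic Poincaré duality, $L^\vee/L$ and $\operatorname{Br}(X)$ are $3$-primary.

By [Mi2], the flat cohomology groups $H^2(X,\mu_{3^n})$ are perfect groups, and their component groups $D_n$ are self-dual under cup product. Their identity components are unipotent of dimension at most $p_g$; see [Ya, Chapter 1]. The Kummer sequence shows that these groups increase with $n$. So the identity components stabilize to a group $U$.

Since $NS(X)$ has rank $b_2$, we have $\varprojlim D_n=H^2(X,\mathbb Z_3(1))=NS(X)\otimes\mathbb Z_3$. By duality,
$$H^2(X,\mu_{3^\infty})/U(k)=\varinjlim D_n=NS(X)^\vee\otimes\mathbb Q_3/\mathbb Z_3 .$$
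The subgroup $NS(X)\otimes\mathbb Q_3/\mathbb Z_3$ of $H^2(X,\mu_{3^\infty})$ has quotient $\operatorname{Br}(X)$. It maps onto the displayed group with kernel $L^\vee/L$. This gives the sequence.

Finally, $\pi^3=-3\pi$, so $\pi$ is nilpotent on $U$. It therefore lowers the dimension of every nonzero connected stable subgroup. ∎

Suppose that $X$ and all its divisor classes are defined over $\mathbb F_q$, and that $\operatorname{rank}L=24$. The Tate–Shafarevich group $\mathrm{Sha}$ over $\mathbb F_q$ equals $\operatorname{Br}(X_{\mathbb F_q})$. It embeds in $\operatorname{Br}(X)$, because $H^1(\mathbb F_q,\operatorname{Pic}X)=0$. The Artin–Tate formula [Mi1] and the descent sequence give
$$\#\mathrm{Sha}\cdot\det L=q^{p_g},\qquad\#\mathrm{Sel}=3^{12}\cdot\#\mathrm{Sha}[\pi].\tag{5.1}$$

**Theorem 5.2.** *In cases* (a), (b), (c) *of Corollary 4.2, we have $L\cong N(3)$, where $N$ is respectively the Leech lattice, $E_8^3$, and the Niemeier lattice with root system $A_2^{12}$.*

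*Proof. Step 1: the Selmer group.* Normalize $P$ as in Theorem 4.1, and work first over a large finite field $\mathbb F_q$. A nonzero Selmer class is represented by a polynomial $R$ whose exponents are prime to $3$. It comes from a point over $K_\infty$ with $w=A^3+R$. So
$$A^2-A^3R+R^2-P\sim0,\qquad n:=\deg A\ge3,\qquad \deg R<3n.$$
Comparing degrees gives $3n+\deg R=13$. The case $n=4$ contradicts $\langle11\rangle$, since $c\ne0$. Hence
$$A=b^{-1}u^3+a_2u^2+a_1u+a_0+\cdots,\qquad R=r_4u^4+r_2u^2+r_1u.$$
The equations $\langle13\rangle,\langle11\rangle,\langle8\rangle,\langle10\rangle$ give in turn
$$r_4=-b^3,\qquad r_2=-cb^3,\qquad a_2^3=-b^3/c,\qquad r_1=-b^9/c .$$
Thus $b$ determines the class, and $\#\mathrm{Sel}\le q$.

*Step 2: unimodularity.* By Lemma 5.1, $\pi^2$ kills $\mathrm{Sha}$. So $\#\mathrm{Sha}\le(q/3^{12})^2$, and (5.1) gives $\det L\ge3^{24}$. By specialization, this bound holds over any $k$.

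Lemma 5.1 also gives $3L^\vee\subset L$, so in fact $3L^\vee=L$. Hence $L=N(3)$ with $N$ even unimodular of rank $24$. The roots of $N$ are the points of height $6$.

*Step 3: the roots.* For a point of height $6$, $A$ is a cubic polynomial. We have $R\ne0$, because $\deg A^2<13$. The formulas of Step 1 apply, and $\langle7\rangle,\langle4\rangle$ give
$$b^3a_1^3=c_7+b^{12}/c^2,\qquad b^3a_0^3=c_4+c_7^{1/3}b^{-2}-eb^6/c-b^{18}/c^3 .$$
So $b$ determines $w$. The equation $\langle2\rangle$ is
$$a_1^2-a_2a_0-a_0^3r_2+r_1^2+(b^{-2}-r_4r_2)^{1/3}=c_2.$$
After substituting and cubing, it becomes
$$\kappa-e^3b^{18}+ec^{-2}b^6+e^{1/3}c^{-1}b^{-2}+c_7eb^{-6}=0.\tag{5.2}$$

We now use Niemeier's classification [C-S, Chapter 16].

In case (a), $e=0$ and $\kappa\ne0$, so (5.2) has no solution. Thus $N$ has no roots and is the Leech lattice.

In case (b), put $y=u^3-u$. For each of the three solutions of $s^{1/3}-s=a'$, the curve $E$ is the pullback of $w^2=z^3-z+ay^5+a''y^2+sy$. This is a rational elliptic surface without reducible fibres, so its lattice is $E_8$. We obtain three copies of $E_8$ in $N$. They lie in distinct eigenspaces of a $\mathbb Z[\omega]$-linear isometry lifting $u\mapsto u+1$, so they are orthogonal. Hence $N=E_8^3$.

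In case (c), (5.2) allows at most $24$ values of $b$, hence at most $72$ roots. By irreducibility and Step 2, all members have the same lattice. One member is $P=u^{13}-u^{11}-u^7+u^2$, and
$$(u^9+u^6-u^4+u^2+u+1)^2\sim P .$$
So $N$ has a root $Q$, and $Q,\omega Q$ span $A_2$. The only Niemeier root system with these properties is $A_2^{12}$. ∎

## 6. Comparison with hypergeometric sheaves

Let $\mathcal F_j$ be the local system attached to $E_j$. By [KRT1, Theorem 9.2], the sheaves
$$[39]^\star\mathcal H(\psi,3\times13),\qquad[20]^\star\mathcal H(\psi,4\times5),\qquad[28]^\star\mathcal H(\psi,28^\times)\tag{6.1}$$
are geometrically irreducible, with $G_{geom}$ equal to $2.\mathsf{Co}_1$, $6.\mathsf{Suz}$ and $6.\mathsf{Suz}$.

**Lemma 6.1.** *Geometrically, and up to multiplicative translation, the sheaves* (6.1) *are the pullbacks of $\mathcal F_1,\mathcal F_2,\mathcal F_3$ by $t\mapsto(0,t^2,0,0)$, $t\mapsto(t^{-5},0)$ and $t\mapsto t^2$ respectively.*

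*Proof.* Replacing $x$ by $x^2$ in (1.1), we find that the first pullback has trace $q^{-1}\sum\psi(x^3+y^{13}+txy)$.

For the other two, let $\mathbb F_q\supset\mathbb F_9$, let $\chi_2$ be the quadratic character, and put $\Gamma=\sum_w\psi(w^2)$. Thus $\Gamma^2=q$. For $d\ne0$ we have
$$\sum_{s:\ d^3s^3-s=y^3}\psi(id^3s^2)=\frac{\Gamma\chi_2(d)}q\sum_x\psi(ix^4/d^2-xy).\tag{6.2}$$
To see this, detect the condition on $s$ by $q^{-1}\sum_x\psi\big(x^3(d^3s^3-s-y^3)\big)$. Then complete the square in $s$, and use $\psi\big(i(dx-x^3)^2/d^3\big)=\psi(ix^4/d^2)$.

Taking $d=1$ shows that the second pullback has trace $q^{-1}\sum\psi(ix^4+y^5+txy)$.

For $\mathcal F_3$, replace $u$ by $u^3$, and take $d=u^7$, $y=1$ and $s=1/(v-1)$, so that $v=d^3s^2$. Its trace is then
$$q^{-1}\sum_{x,u\ne0}\chi_2(u)\psi(ix^4/u^{14}-x+tu)+O(q^{-1/2}).$$

Assume that $\mathbb F_q$ contains the relevant roots of unity, and write $\mathsf g$ for Gauss sums. Up to multiplicative translation, the Mellin transforms of these three sums at a character $\lambda\ne1$ are
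$$\frac1q\sum_{\mu^{d_1d_2}=\lambda}\mathsf g(\mu^{d_1d_2})\mathsf g(\mu^{-d_1})\mathsf g(\mu^{-d_2}),\qquad (d_1,d_2)=(3,13),\ (4,5),$$
and
$$\frac1q\sum_{\chi_2\mu^{14}=\lambda}\mathsf g(\chi_2\mu^{14})\mathsf g(\mu)\mathsf g(\mu^{-4}).$$

Expand by the Hasse–Davenport relation and cancel conjugate pairs. In the first two cases, the upstairs characters that remain are the products of nontrivial characters of orders dividing $d_1$ and $d_2$. Only the trivial character remains downstairs. In the third case, the characters of order $28$ remain upstairs and $\chi_2$ remains downstairs.

By [Ka, 8.2.8], these are the Mellin transforms of $[d_1d_2]^\star\mathcal H(\psi,d_1\times d_2)$ and of $\mathcal L_{\chi_2}\otimes[14]^\star\mathcal H(\psi,28^\times)$. The equality holds up to a constant of absolute value one, and outside a bounded number of $\lambda$. At the exceptional $\lambda$, both transforms are $O(\sqrt q)$.

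By Parseval's formula, the inner product of the two trace functions has absolute value $q+O(\sqrt q)$. The sheaves are pure of the same rank, and one is geometrically irreducible. They are therefore geometrically isomorphic. ∎

## 7. The Klein quartic

**Theorem 7.1.** *Every curve of type* (III) *has $L\cong\Lambda(3)$.*

*Proof.* By Lemmas 6.1 and 1.4, all closed fibres have rank $24$, and hence so does $L_\eta$. The group $6.\mathsf{Suz}$ acts on $L_\eta$. Its representations of degree $12$ are realized on $\Lambda$ and remain irreducible modulo every prime of $\mathbb Z[\zeta_3]$ [Gr], [Ja]. As this ring is principal, $L_\eta\cong\Lambda(n_0)$ for some $n_0$. Lemma 5.1 gives $n_0\in\{1,3,9\}$.

Let $Q_0$ and $Q_1$ be the points above $v=0$ and $v=1$. Then
$$\operatorname{div}u=Q_0+2Q_1-3\infty,\qquad\operatorname{div}dv=6Q_0+6Q_1-8\infty .$$
The regular differentials have the basis
$$\frac{(v-1)dv}{u^5}=\frac{v(v-1)^3dv}{u^{12}},\qquad\frac{dv}{u^3},\qquad\frac{(v-1)dv}{u^6}=-du .$$
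All three are exact, and they vanish at $\infty$ to orders $0,1,3$. The form $dv/u^2=v(v-1)^2dv/u^9$ has a double pole at $\infty$, has no other pole, and is not exact.

Consider a point over $K_\infty$ with $\deg w=3n$, and put $T=z/w$. We use $2w\,dw=dP-dz$. For $n=2,3$, the form $dw$ has leading term $-T^3dP$ and order $3n-8$. For $n\ge4$ prime to $3$, it has leading term $dT$ and order $n-1$.

*There is no nonzero point of height at most $6$.* Such a point has $n\le3$. If $n=2$, then $dw$ is an exact form whose only pole is a double pole at $\infty$. This is impossible by the above.

If $n=3$, then $w$ is regular away from $\infty$. It lies in the span of $1,u^3,u,u^2,\theta,v,u\theta$, where $\theta=u^4/(v-1)$. The last five functions have differentials of orders $3,0,-6,-8,-9$ at $\infty$, so $dw$ cannot have order $1$. In particular $n_0\ne1$.

*The case $n_0=9$ does not occur.* Sections of height at most $18$ form a scheme of finite type over the $t$-line, with finite fibres. For almost all $t\in\overline{\mathbb F}_3$ they are all specializations, so $L_t=L_\eta$ by Lemma 1.2. Fix such a $t$, and work over a large $\mathbb F_q$.

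At a finite place, good reduction and Lang's theorem show that every regular exact form is $dw$ for some local point. At $\infty$, the points with $n=3,4,5,7,8,\dots$ give every leading term of order $1,3,4,6,7,\dots$. By successive approximation, every exact form vanishing at $\infty$ is in the local image. Hence $\mathrm{Sel}$ contains the $\mathbb F_q$-span of $du$ and $dv/u^3$.

By (5.1), $\operatorname{Br}(X)[\pi]$ has at least $q^2/3^{12}$ points over $\mathbb F_q$, for arbitrarily large $q$. So it has dimension at least $2$. In Lemma 5.1 we then have $\dim\pi U\le2$, whence $\pi^3U=0$. This excludes $L^\vee/L\cong L/9L$.

Thus $L_\eta\cong\Lambda(3)$. Since no fibre has a nonzero point of height at most $6$, Lemma 1.2 gives $L_t\cong\Lambda(3)$ for every $t$. ∎

## 8. Determination of the monodromy groups

**Theorem 8.1.** *Every geometric fibre of $E_1$ has Mordell–Weil lattice $\Lambda(2)$, and every geometric fibre of $E_2$ or $E_3$ has Mordell–Weil lattice $\Lambda(3)$. The local systems $\mathcal F_j$, with trace functions* (1.1), *are given by the Galois action on these lattices. Moreover:*

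1. *$\mathcal F_1$ on $\mathbb A^4/\mathbb F_2$ has $G_{geom}=G_{arith}=2.\mathsf{Co}_1$.*
2. *$\mathcal F_2$ on $(\mathbb G_m\times\mathbb A^1)/\mathbb F_9$ has $G_{geom}=G_{arith}=6.\mathsf{Suz}$.*
3. *$\mathcal F_3$ on $\mathbb A^1/\mathbb F_9$ has $G_{geom}=G_{arith}=6.\mathsf{Suz}$.*

*Proof.* The lattices are given by Theorems 3.1, 5.2 and 7.1. Hence $G_{arith}\subset\operatorname{Aut}(\Lambda)=2.\mathsf{Co}_1$. When $p=3$, this group commutes with $\omega$, a fixed-point-free element of order $3$, whose centralizer is $6.\mathsf{Suz}$ [ATLAS]. By Lemma 6.1, $G_{geom}$ already contains a group of the same order. ∎

**Theorem 8.2.** *Consider any family of type* (I) *or* (II) *for which $G_{geom}$ is finite and irreducible.*

1. *In type* (I), *every fibre over $\overline{\mathbb F}_2$, or else its Frobenius twist, is a fibre of $E_1$ up to change of coordinates.*
2. *In type* (II), *if $13$ divides $\#G_{geom}$, then every fibre is a fibre of $E_2$ up to change of coordinates.*

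*In particular, these conclusions hold when $G_{geom}$ is $2.\mathsf{Co}_1$, respectively $6.\mathsf{Suz}$.*

*Proof.* By Lemma 1.4, the closed fibres have rank $24$. The first assertion follows from Theorem 3.2.

In type (II), Theorem 5.2 and specialization show that all fibres have the same lattice $N(3)$, on which $G_{geom}$ acts faithfully. The root systems $E_8^3$ and $A_2^{12}$ have no automorphism of order $13$. So $N$ is the Leech lattice, and every fibre is in case (a) of Corollary 4.2. ∎

**Remark 8.3.** The relation between the coefficients of $xy^3$ and $y^5$ in $E_1$ is necessary. If $t_1^6$ is replaced by an independent parameter, Theorem 8.2 shows that the monodromy group becomes infinite.
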